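\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Spectral gaps, minimal degrees and sums over non-faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $n$-vertex simplicial complex whose missing faces have dimension
at most $d$. Write $\delta_k$ for the least degree of a $k$-simplex of $X$, and
$\mu_k(X)$ for the least eigenvalue of its $k$-Laplacian. We give a short,
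self-contained proof of Lew's inequality
\[
\mu_k(X)\geq (d+1)(\delta_k+k+1)-dn.
\]
It consists of writing $n-\mu_k(X)$ as a sum of squares indexed by non-faces of
$X$ and applying the Cauchy--Schwarz inequality to each square. The entries of
the Laplacian are never computed. The case of equality in Cauchy--Schwarz gives
a short proof of the description, due to Lew and to Zhan, Huang and Lin, of the
complexes with $\mu_k(X)=(d+1)(k+1)-dn$.
\end{abstract}

{\bf Keywords:} Simplicial Laplacian, Spectral gap, Missing face.

\section{Introduction}

Let $X$ be a simplicial complex whose vertex set $V$ has $n$ elements, and let
$-1\leq k\leq\dim(X)$. We write $X(k)$ for its set of $k$-simplices, $C^k(X)$
for its real $k$-cochains and $d_k$ for the coboundary map on $C^k(X)$. The
\emph{spectral gap} $\mu_k(X)$ is the least eigenvalue of the reduced Laplacian
\[
L_k=d_{k-1}d_{k-1}^*+d_k^*d_k,
\]
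where the first summand is omitted if $k=-1$.

A subset of $V$ that is not in $X$ is a \emph{non-face}, and an
inclusion-minimal non-face is a \emph{missing face}. The largest dimension of a
missing face is denoted by $h(X)$. The \emph{degree} $\deg_X(\sigma)$ of
$\sigma\in X(k)$ counts the $(k+1)$-simplices of $X$ that contain $\sigma$, and
$\delta_k$ is the least of these degrees.

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Lew {\cite[Theorem 1.1]{lew}}]
\label{thm:main}
If $X$ has $n$ vertices and $h(X)=d$, then for all $-1\leq k\leq\dim(X)$,
\[
\mu_k(X)\geq (d+1)(\delta_k+k+1)-dn.
\]
\end{theorem}

As Lew observed, it implies a known vanishing result
(see \cite[Prop.~5.4]{adamaszek}):

\begin{corollary}
\label{cor:vanishing}
If $X$ has $n$ vertices and $h(X)=d$, then $\tilde H^k(X;\Rea)=0$ whenever
$(d+1)(k+1)>dn$.
\end{corollary}

The proof in \cite{lew} starts from the formula for the entries of $L_k$,
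applies Ger\v{s}gorin's circle theorem, expresses the row sums through degrees
of $(k-1)$-simplices, and bounds the sum of these degrees by a separate counting
lemma. A variant, also in \cite{lew}, uses Forman's Bochner--Weitzenb\"ock
decomposition \cite{forman} in place of Ger\v{s}gorin's theorem. The most direct
earlier proof that we know is that of Bartmann and Keller
\cite[Prop.~5.2 and Lemma 4.6]{bk}, who also refine the bound. They keep the
decomposition and evaluate its curvature term by grouping the neighbours of a
simplex according to the non-face they span with it. Each of these proofs has to
determine for which pairs of adjacent $k$-simplices the two summands of $L_k$
cancel, and then to count the remaining pairs.

We need neither step. The bound can be rewritten as a product,
\begin{equation}
\label{eq:product}
n-\mu_k(X)\leq (d+1)\,(n-k-1-\delta_k),
\end{equation}
and both factors can be read off from one identity. Let $N$ be the set of
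non-faces with $k+2$ vertices. Extend $\phi\in C^k(X)$ by zero to the complete
complex on $V$, and let $D\phi$ be its coboundary in that complex.

\begin{lemma}
\label{lem:identity}
For $k\geq 0$ and $\phi\in C^k(X)$,
\[
n\norm{\phi}^2-\inner{L_k\phi}{\phi}=\sum_{\eta\in N}D\phi(\eta)^2.
\]
\end{lemma}

Each square on the right involves at most $d+1$ simplices of $X$, and each
simplex occurs in at most $n-k-1-\delta_k$ squares. So \eqref{eq:product}
follows from Cauchy--Schwarz.

The ingredients are known, and our contribution is to notice that they suffice.
Lemma~\ref{lem:identity} is a form of the folklore fact that the Laplacian of
the complete complex is $n$ times the identity; we prove it from the
definitions. It appears as \cite[Lemma 2.1]{bk}, where it is used to compare
eigenvalues in consecutive dimensions but not to prove the degree bound. For
related comparisons with the complete complex see \cite{dr,cow}. The observation
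behind the factor $d+1$ comes from the proof of \cite[Lemma 1.4]{lew}. Applying
Cauchy--Schwarz to a coboundary is the usual way to bound the \emph{largest}
eigenvalue of a Laplacian (see e.g.\ \cite{hj}). For $k=0$ and $d=1$, our
argument becomes the familiar derivation of Fiedler's inequality
$\mu_0\geq 2\delta_0+2-n$ \cite{fiedler} from the complement graph.

Let $\Delta_m$ denote the complete complex on $m+1$ vertices, let
$\partial\Delta_m$ be its boundary, and let $\ast$ denote the join. Lew
\cite[Prop.~1.5]{lew} showed that Theorem~\ref{thm:main} is sharp for the
complexes $(\partial\Delta_d)^{\ast t}\ast\Delta_{r-1}$. He proved the following
converse for $d=1$ and conjectured it for all $d$. The conjecture was settled by
Zhan, Huang and Lin.

\begin{proposition}[\cite{lew,zhl}]
\label{prop:equality}
If $X$ has $n$ vertices, $h(X)=d$ and $\mu_k(X)=(d+1)(k+1)-dn$, then
\[
X\cong(\partial\Delta_d)^{\ast(n-k-1)}\ast\Delta_{(d+1)(k+1)-dn-1}.
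\]
\end{proposition}

The proofs in \cite{lew,zhl} use the spectra of joins and the cohomology of
subcomplexes of spheres. As a by-product of our argument we obtain a proof that
uses neither.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:nonfaces} proves
Lemma~\ref{lem:identity}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:vanishing} follow in Section~\ref{sec:main}.
Section~\ref{sec:extremal}, which is not needed for them, treats
Proposition~\ref{prop:equality}.

\section{Preliminaries}
\label{sec:prelim}

For a tuple $\sigma=(v_0,\dots,v_k)$ of vertices, let $\sigma_i$ be the tuple
with $v_i$ omitted, and let $v\sigma=(v,v_0,\dots,v_k)$. We use the same letter
for a tuple and for its underlying set. In a sum over sets, each set is given
one arbitrary order.

Let $C^k$ be the space of $k$-cochains of the complete complex on $V$, that is,
of skew-symmetric functions $V^{k+1}\to\Rea$. These vanish on tuples with a
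repeated entry, and $C^{-1}=\Rea$. The inner product is
$\inner{\phi}{\psi}=\sum_\sigma\phi(\sigma)\psi(\sigma)$, summed over the
$(k+1)$-subsets of $V$. The coboundary $D:C^k\to C^{k+1}$ and its adjoint are
given by the usual formulas
\[
D\phi(\eta)=\sum_{i=0}^{k+1}(-1)^i\phi(\eta_i),
\qquad
D^*\psi(\sigma)=\sum_{v\in V}\psi(v\sigma).
\]
(They are adjoint because $(-1)^i\psi(\eta)=\psi(v_i\eta_i)$ for
$\eta=(v_0,\dots,v_{k+1})$.)

We identify $C^k(X)$ with the subspace of $C^k$ consisting of the cochains that
vanish on non-faces. Then $d_k\phi$ is $D\phi$ with its values on non-faces
replaced by zero. A set containing a non-face is a non-face, so $D^*$ maps
$C^k(X)$ into $C^{k-1}(X)$. Hence $d_{k-1}^*\phi=D^*\phi$ for $\phi\in C^k(X)$.

\section{Sums over non-faces}
\label{sec:nonfaces}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
For $\sigma\in V^{k+1}$ and $v\in V$, the definition of $D$ reads
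\[
D\phi(v\sigma)=\phi(\sigma)-\sum_{i=0}^k(-1)^i\phi(v\sigma_i).
\]
Summing over $v\in V$ gives $D^*D\phi=n\phi-DD^*\phi$. Taking the inner product
with $\phi$, we get
\[
n\norm{\phi}^2=\norm{D^*\phi}^2+\norm{D\phi}^2
=\norm{d_{k-1}^*\phi}^2+\norm{d_k\phi}^2+\sum_{\eta\in N}D\phi(\eta)^2.
\]
The first two terms on the right add up to $\inner{L_k\phi}{\phi}$.
\end{proof}

\section{Main results}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=-1$, both sides equal $n$. Let $k\geq 0$, and let $\phi$ be a unit
eigenvector of $L_k$ with eigenvalue $\mu_k(X)$.

Every $\eta\in N$ contains a missing face $M$, and $\eta\setminus\{u\}$ can lie
in $X$ only if $u\in M$. So the sum defining $D\phi(\eta)$ has at most
$|M|\leq d+1$ nonzero terms, and by Cauchy--Schwarz
\begin{equation}
\label{eq:cs}
D\phi(\eta)^2\leq(d+1)\sum_{\sigma\in X(k),\ \sigma\subset\eta}\phi(\sigma)^2.
\end{equation}
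Each $\sigma\in X(k)$ lies in exactly $n-k-1-\deg_X(\sigma)$ members of $N$.
Summing \eqref{eq:cs} over $N$ and using Lemma~\ref{lem:identity}, we obtain
\begin{equation}
\label{eq:sum}
\begin{split}
n-\mu_k(X)
&\leq(d+1)\sum_{\sigma\in X(k)}\bigl(n-k-1-\deg_X(\sigma)\bigr)\phi(\sigma)^2\\
&\leq(d+1)(n-k-1-\delta_k),
\end{split}
\end{equation}
which is the required bound in the form \eqref{eq:product}.
\end{proof}

\begin{remark}
In \eqref{eq:cs} one may replace $d+1$ by the number $f(\eta)$ of $k$-simplices
of $X$ contained in $\eta$. The same lines then prove the refinement
\[
\mu_k(X)\geq n-\max_{\sigma\in X(k)}\ \sum_{\eta\in N,\ \eta\supset\sigma}f(\eta)
\]
of \cite[Prop.~5.2]{bk}. By Lagrange's identity, the amount discarded by
Cauchy--Schwarz in this version is the quadratic form of Forman's Bochner
Laplacian. This explains why the earlier proofs reach the same bound. Here that
operator does not have to be constructed.
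\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:vanishing}]
We may assume $k\leq\dim(X)$. Since $\delta_k\geq0$, Theorem~\ref{thm:main}
gives $\mu_k(X)>0$. By Eckmann's theorem \cite{eckmann},
$\tilde H^k(X;\Rea)\cong\ker L_k=0$.
\end{proof}

\section{Extremal examples}
\label{sec:extremal}

We now examine when \eqref{eq:cs} is an equality. The sign obstruction that
makes the sets $M_i$ below disjoint is the one used in
\cite[Claims 2 and 3]{zhl}. The exchange argument at the end replaces the
spectral and topological part of that proof.

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
We have $k\geq0$, because $\mu_{-1}(X)=n\neq-dn$. Take $\phi$ as in the proof of
Theorem~\ref{thm:main}, and put $S=\{\sigma\in X(k):\phi(\sigma)\neq0\}$ and
$t=n-k-1$. By assumption $n-\mu_k(X)=(d+1)t$. Thus the middle expression in
\eqref{eq:sum} equals $(d+1)t$, and \eqref{eq:cs} is an equality for every
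$\eta\in N$. This gives:
\begin{itemize}
\item[(a)] Every member of $S$ has degree $0$.
\item[(b)] If $\eta\in N$ contains a member of $S$, and $M\subset\eta$ is a
missing face, then $|M|=d+1$ and $\eta\setminus\{u\}\in S$ for all $u\in M$.
Moreover, the nonzero terms of $D\phi(\eta)$ are all equal.
\end{itemize}

Let $\tau$ be an ordered $(k-1)$-simplex, and suppose that $u\tau,v\tau\in S$
with $u\neq v$. By (a), $uv\tau\in N$. The first two terms of $D\phi(uv\tau)$
are $\phi(v\tau)$ and $-\phi(u\tau)$, so $\phi(v\tau)=-\phi(u\tau)$ by (b).
Three nonzero numbers cannot be pairwise opposite, so no $(k-1)$-simplex lies in
three members of $S$.

Fix $\sigma\in S$ and write $V\setminus\sigma=\{v_1,\dots,v_t\}$. By (a) and
(b), each $\sigma\cup\{v_i\}$ contains a missing face $M_i$ of size $d+1$, and
$v_i\in M_i$ since $\sigma\in X$. Suppose that $u\in M_i\cap M_j$ with
$i\neq j$. Then $u\in\sigma$, and by (b) the simplex
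$\tau=\sigma\setminus\{u\}$ lies in the three members $\sigma$, $v_i\tau$,
$v_j\tau$ of $S$, a contradiction. So $M_1,\dots,M_t$ are pairwise disjoint.

Let $Z$ be the complex of all subsets of $V$ that contain none of the $M_i$.
Then $X\subset Z$ and
\[
Z\cong(\partial\Delta_d)^{\ast t}\ast\Delta_{r-1},
\qquad r=n-(d+1)t=(d+1)(k+1)-dn.
\]
The maximal simplices of $Z$ are the sets $\rho=V\setminus\{u_1,\dots,u_t\}$
with $u_i\in M_i$, and $\sigma$ is one of them. If such a set $\rho$ is in $S$,
then (b), applied to $\rho\cup\{u_i\}\supset M_i$, shows that it stays in $S$
when $u_i$ is replaced by any other vertex of $M_i$. Starting from $\sigma$ and
changing one $u_i$ at a time, we find that all maximal simplices of $Z$ are in
$S\subset X$. Hence $X=Z$.
\end{proof}

\end{document}
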